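# A short proof of the conditional Lindley paradox and of its resolution by block hyper-g priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Som, Hans and MacEachern showed that when one block of regression coefficients grows, the hyper-$g$ prior stops shrinking and rejects all additional predictors, whereas the block hyper-$g$ prior does neither. We prove these four statements together, under their original hypotheses, from one change of variable and one two-sided inequality. The proof also identifies the limiting shrinkage factors and the limiting Bayes factor.

## 1. The theorem

Consider the normal linear model
$$y=\alpha\mathbf 1+X_1\beta_1+\dots+X_k\beta_k+\varepsilon,\qquad \varepsilon\sim N(0,\sigma^2I_n).$$
Block $X_i$ has $p_i\ge1$ columns, and $X=(X_1,\dots,X_k)$ has full column rank $p$. The response and the columns are centered. Write $P$ and $P_i$ for the projections onto the column spaces of $X$ and $X_i$, and $\hat\beta$ for the least squares estimate. The blocks are *orthogonal* if $X_i^\top X_j=0$ for $i\ne j$.

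Every model has the prior $d\alpha\,d\sigma^2/\sigma^2$. Fix $a>2$.

* The **hyper-$g$ prior** [5] takes $\beta\sim N(0,g\sigma^2(X^\top X)^{-1})$, where $g>0$ has density $\frac{a-2}{2}(1+g)^{-a/2}$.
* The **block hyper-$g$ prior** [1] takes $\beta_i\sim N(0,g_i\sigma^2(X_i^\top X_i)^{-1})$ independently, where the $g_i$ are independent with that same density.

When $k=2$, let $M_1$ be the model using $X_1$ only, let $M_2$ be the full model, and let $\mathrm{BF}$ be the Bayes factor of $M_2$ against $M_1$.

Limits are taken as $\|\beta_1\|\to\infty$, with $n,X,\alpha,\beta_2,\dots,\beta_k$ and $\varepsilon$ fixed. The residual sum of squares $S=\|(I-P)y\|^2$ is then fixed. As in the proofs of [1], we take $S>0$. Remark 4 covers $S=0$.

**Theorem** (Som, Hans and MacEachern [1], Theorems 3.1, 3.2, 4.1 and 4.2).

*Under the hyper-$g$ prior, for any design:*

**(A)** *If $n\ge a+p-1$, then $\|E(\beta\mid y)-\hat\beta\|/\|\hat\beta\|\to0$.*

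**(B)** *If $k=2$ and $n\ge a+p_1-1$, then $\mathrm{BF}\to0$.*

*Under the block hyper-$g$ prior, with orthogonal blocks:*

**(C)** *$E(\beta_i\mid y)=E\big(\frac{g_i}{1+g_i}\mid y\big)\hat\beta_i$ for every $i$. If $n\ge a+p_1-1$, this shrinkage factor tends to $1$ for $i=1$. For $i\ge2$ it tends to a limit $\Delta_i$ with $\frac2{a+p_i}\le\Delta_i<1$.*

**(D)** *If $k=2$, then $\mathrm{BF}$ is bounded away from zero. In fact $\mathrm{BF}\ge\frac{a-2}{a+p_2-2}$.*

Part (A) is "essentially least squares" estimation, and part (B) is the conditional Lindley paradox. Parts (C) and (D) say that the block prior avoids both.

## 2. Previous work and what is new

The theorem is due to [1]; see also the dissertation [2] and the journal article [3]. Porwal and Rodríguez [4] extend the avoidance of the paradox to Dirichlet process mixtures of block $g$ priors, for orthogonal designs. The simplest proofs of (A)–(D) known to me are those in [1], and I compare with them. I have not had access to the full texts of [2] and [3], or to the supplement of [4].

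| Part | Proof in [1] | Proof here |
|---|---|---|
| (A) | Hypergeometric series, gamma-ratio estimates, and two ranges of $n$ | The one-block case of the argument for (C) |
| (B) | Orthogonalization, a second series analysis, an iterated limit, and two ranges of $n$ | The upper half of inequality (5), with the one-block case |
| (C) | Part (A), a stochastic-ordering lemma for marginals of $k$-fold integrals, and a variant of that lemma | One substitution, which gives the limiting posterior |
| (D) | A short product inequality, then a limit | The lower half of (5) |

The main contribution is this single argument, which uses no series, special-function identities or results from [1]. The saving is in (A)–(C), since the original proof of (D) is already short.

The argument also supplies two steps that are missing in [1]. The proof of (C) there bounds the shrinkage factors for $i\ge2$ but does not show that they converge. The proof of (B) there replaces a joint limit by an iterated one without a uniform estimate.

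Section 4 gives the exact limits and shows that (D) holds without orthogonality. The appendix applies the same rescaling to the large-sample model selection theorem of [1]. Neither is needed for the Theorem.

The ingredients are classical. The lemma below is an elementary case of Karamata's slow variation, and Step 2 uses Chebyshev's association inequality. Both are proved where they are used. The intuition for (B), that the data force $g$ to be large and so trigger Lindley's paradox, is stated in [1, Section 4].

## 3. Proof of the Theorem

### The likelihood

Put
$$m=\frac{n-1}2,\qquad c=\frac{a-2}2,\qquad b_i=c+\frac{p_i}2,\qquad u_i=\frac1{1+g_i},\qquad Q_i=\|P_iy\|^2 .$$
Each $u_i$ has prior density $cu^{c-1}$ on $(0,1)$. The hypothesis $n\ge a+p_1-1$ says exactly that $b_1\le m$. Also $Q_1\to\infty$, because $P_1y$ is $X_1\beta_1$ plus a fixed vector.

Given the $g_i$ and $\sigma^2$, the centered response is $N(0,\sigma^2\Sigma)$ on the $(n-1)$-dimensional space $\mathbf 1^\perp$, where $\Sigma=I+\sum_i g_iP_i$. Integrating out $\sigma^2$ gives the usual likelihood
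$$L=(\det\Sigma)^{-1/2}\,(y^\top\Sigma^{-1}y)^{-m},\tag{1}$$
up to a constant common to all models.

For orthogonal blocks, $\Sigma$ acts as $1/u_i$ on the range of $P_i$ and as the identity on the residual space. Hence
$$L(u_1,\dots,u_k)=\prod_i u_i^{p_i/2}\,\Big(S+\sum_i Q_iu_i\Big)^{-m},\tag{2}$$
with $Q_2,\dots,Q_k$ fixed. Normal conjugacy in each block gives $E(\beta_i\mid y,u_1,\dots,u_k)=(1-u_i)\hat\beta_i$. Averaging over the $u_i$ gives the first assertion of (C).

### One substitution

**Lemma.** *Let $0<b\le m$. There is a positive function $\ell$ such that, for each $\delta\in(0,1]$,*
$$\frac1{\ell(Q)}\int_0^\delta u^{b-1}(s+Qu)^{-m}\,du\longrightarrow s^{b-m}\qquad(Q\to\infty),$$
*uniformly for $s$ in compact subsets of $(0,\infty)$.*

*Proof.* Let $G(z)=\int_0^z x^{b-1}(1+x)^{-m}dx$ and $\ell(Q)=Q^{-b}G(Q)$. The substitution $u=sx/Q$ turns the left side into
$$s^{b-m}\,G(\delta Q/s)/G(Q).$$
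If $G$ is bounded, both terms of this ratio tend to the same positive limit. If $G$ is unbounded, the ratio still tends to $1$, because $0<G'(x)\le1/x$ gives $|G(\delta Q/s)-G(Q)|\le|\log(\delta/s)|$. In both cases the convergence is uniform on compact sets of $s$. ∎

### Step 1. The limiting posterior

Assume that the blocks are orthogonal and $b_1\le m$. Write
$$v=(u_2,\dots,u_k),\qquad w(v)=\prod_{i\ge2}u_i^{b_i-1},\qquad s(v)=S+\sum_{i\ge2}Q_iu_i .$$
By (2), the posterior density is proportional to $w(v)\,u_1^{b_1-1}(s(v)+Q_1u_1)^{-m}$. Here $w$ is integrable, and $s(v)$ stays in a fixed compact subset of $(0,\infty)$.

Apply the Lemma to the $u_1$-integrals in the numerator and denominator of Bayes' formula. For every bounded measurable $h$ and every $\delta\in(0,1]$, we get
$$E\big(h(v)\,1_{\{u_1\le\delta\}}\mid y\big)\longrightarrow\int h\,d\mu,\qquad \mu(dv)\propto w(v)\,s(v)^{-(m-b_1)}\,dv,\tag{3}$$
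where $\mu$ is a probability measure. Taking $h=1$ shows that
$$u_1\to0\ \text{ in posterior probability.}\tag{4}$$

The case $k=1$, in which $v$ is absent, is included. So (4) holds for any hyper-$g$ model with $q$ predictors and $n\ge a+q-1$, when its fitted sum of squares diverges and its residual sum of squares is fixed and positive.

### Step 2. Shrinkage: parts (A) and (C)

For (A), treat $X$ as one block, with $u=1/(1+g)$. Its fitted sum of squares satisfies $\|Py\|^2\ge Q_1\to\infty$. The relative error in (A) equals $E(u\mid y)$, which tends to $0$ by (4).

For (C), the first shrinkage factor $1-E(u_1\mid y)$ tends to $1$ by (4). For $i\ge2$, (3) with $\delta=1$ gives the limit
$$\Delta_i=1-\int u_i\,d\mu<1 .$$
Under $\mu$, given the other coordinates, $u_i$ has density proportional to $u^{b_i-1}\varphi(u)$ with $\varphi$ nonincreasing. Its mean is therefore at most the $\mathrm{Beta}(b_i,1)$ mean $\bar u=b_i/(b_i+1)$, since
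$$\int_0^1(u-\bar u)\,\varphi(u)\,u^{b_i-1}du\le\varphi(\bar u)\int_0^1(u-\bar u)\,u^{b_i-1}du=0 .$$
Hence $\Delta_i\ge1/(b_i+1)=2/(a+p_i)$.

### Step 3. Bayes factors: parts (B) and (D)

Let $k=2$. For any design, $P-P_1$ is a projection of rank $p_2$ that annihilates $X_1$. Put $Q_2=\|(P-P_1)y\|^2$. This is fixed, and it agrees with the earlier definition when the blocks are orthogonal.

Model $M_1$ has likelihood $L_1(u_1)=u_1^{p_1/2}(S+Q_1u_1+Q_2)^{-m}$. With $L$ as in (2) and the constant $K=(1+Q_2/S)^m$,
$$u_2^{p_2/2}\ \le\ \frac{L(u_1,u_2)}{L_1(u_1)}=u_2^{p_2/2}\left(\frac{S+Q_1u_1+Q_2}{S+Q_1u_1+Q_2u_2}\right)^{m}\le\ K\,u_2^{p_2/2}.\tag{5}$$

Under the block prior, $u_2$ is a priori independent of $u_1$. The lower bound in (5) gives
$$\mathrm{BF}\ge\int_0^1u^{p_2/2}\,cu^{c-1}du=\frac{a-2}{a+p_2-2},$$
which is (D).

Under the hyper-$g$ prior, $\Sigma=I+gP_1+g(P-P_1)$, so $M_2$ has likelihood $L(u_1,u_1)$ for any design. The upper bound in (5), together with (4) for the model $M_1$, gives
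$$\mathrm{BF}\le K\,E\big(u_1^{p_2/2}\mid y,M_1\big)\longrightarrow0,$$
which is (B). This completes the proof of the Theorem. ∎

## 4. Complements

**Remark 1 (exact limits).** Assume orthogonal blocks and $n\ge a+p_1-1$. Formula (3) determines every $\Delta_i$. The measure $\mu$ is the block hyper-$g$ posterior with block 1 deleted, the same $S$, and $n$ replaced by $n-p_1-(a-2)$. This parallels the trace left on the scale parameter by a conflicting Student prior [7].

For $k=2$, applying the Lemma to both marginal likelihoods gives the limit under the block prior:
$$\mathrm{BF}\longrightarrow c\int_0^1u^{b_2-1}\left(\frac{S+Q_2}{S+Q_2u}\right)^{m-b_1}du .$$

**Remark 2 (orthogonality is unnecessary in (D)).** Write $P_2=UU^\top$ with $U^\top U=I_{p_2}$. The two models have $\Sigma_1=I+g_1P_1$ and $\Sigma_2=\Sigma_1+g_2UU^\top$. Since $I\preceq\Sigma_1\preceq\Sigma_2$,
$$y^\top\Sigma_2^{-1}y\le y^\top\Sigma_1^{-1}y,\qquad\frac{\det\Sigma_2}{\det\Sigma_1}=\det\big(I+g_2U^\top\Sigma_1^{-1}U\big)\le(1+g_2)^{p_2}.$$
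By (1), the likelihood ratio is again at least $u_2^{p_2/2}$. So the block hyper-$g$ prior satisfies $\mathrm{BF}\ge(a-2)/(a+p_2-2)$ for every full-rank design, with no limit taken.

**Remark 3 (the robust prior).** For a model with $q$ predictors, the recommended robust prior of [6] is the hyper-$g$ prior with $a=3$, conditioned on $u\le(q+1)/(n+1)$. Conditioning multiplies the marginal likelihood of $M_2$ by at most a constant. By (4), it multiplies that of $M_1$ by a factor with a positive limit. So (B) gives $\mathrm{BF}\to0$ for $n\ge p_1+2$. This is Theorem 3.4 of [1], with the boundary case added.

**Remark 4 (perfect fit).** If $S=0$, the Theorem still holds whenever the posteriors involved are proper.

* In (A) the posterior is proportional to $u^{c+p/2-m-1}$, which is improper, so there is nothing to prove.
* In (B), propriety forces $Q_2>0$. The marginal likelihood of $M_2$ is a constant times $(Q_1+Q_2)^{-m}$. That of $M_1$ is $cQ_1^{-m}\int_0^1u^{b_1-1}(u+Q_2/Q_1)^{-m}du$, and this integral tends to infinity by monotone convergence.
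* In (C), propriety forces $Q_j>0$ for some $j\ge2$, and (3) follows by dominated convergence. Take $Q_1\ge1$. If $m>b_1$, the ratio $G(\delta Q_1/s)/G(Q_1)$ is bounded, and $ws^{b_1-m}$ is integrable by propriety. If $m=b_1$, the ratio is at most $1+|\log(\delta/s)|/G(1)$. This is integrable against $w$, because $s$ is bounded above and $s\ge Q_ju_j$.
* The proof of (D) did not use $S>0$.

## Appendix. Model selection as $n\to\infty$

Rescaling also replaces the multivariate Laplace approximation, and the separate treatment of $2<a\le3$, in the proof of [1, Theorem 5.2].

Use the block hyper-$g$ prior with orthogonal blocks, and let $X^\top X/n\to D$, a positive definite matrix. A model $\gamma$ is a set of columns, and its blocks are its nonempty intersections with the blocks of $X$. Below, $p_i$, $b_i$ and $Q_i$ refer to the blocks of $\gamma$. Its projection is $P_\gamma$ and its residual sum of squares is $S_\gamma$.

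The data come from a fixed model $T$, each of whose blocks has a nonzero coefficient. Let $B$ index those blocks. As in [1], assume that $n^{-1}\|(I-P_\gamma)X_T\beta_T\|^2\to V_\gamma>0$ whenever $\gamma\not\supseteq T$.

**Proposition.** *Let $\gamma\neq T$. If $\gamma\supset T$ and all its additional columns lie in blocks outside $B$, then*
$$\mathrm{BF}(\gamma:T)\xrightarrow{d}\prod_{j\in J}c\int_0^1u^{b_j-1}e^{(1-u)Z_j/2}\,du .$$
*Here $J$ indexes the blocks of $\gamma$ outside $B$, and the $Z_j\sim\chi^2_{p_j}$ are independent. This limit is nondegenerate. In all other cases $\mathrm{BF}(\gamma:T)\to0$ in probability.*

*Proof.* By (2), the marginal likelihood of $\gamma$ is $S_\gamma^{-m}I_\gamma$, where
$$I_\gamma=\int\prod_i cu_i^{b_i-1}\Big(1+\frac1m\sum_i z_iu_i\Big)^{-m}du\le1,\qquad z_i=\frac{mQ_i}{S_\gamma}.$$

First let $\gamma\supseteq T$, and put $d_\gamma=\sum_{i\in B}b_i$. Standard normal theory gives the following facts.

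* In probability, $S_\gamma/n\to\sigma^2$ and $z_i/n\to\kappa_i=\beta_i^\top D_{ii}\beta_i/(2\sigma^2)>0$ for $i\in B$.
* For $j\in J$, the variables $Z_j=Q_j/\sigma^2$ are independent $\chi^2_{p_j}$, and $z_j=Z_j/2+o_P(1)$.
* The variable $Z=(S_T-S_\gamma)/\sigma^2$ has a fixed chi-squared law, so $(S_T/S_\gamma)^m=e^{Z/2}+o_P(1)$.

Substituting $u_i=x_i/n$ for $i\in B$ gives
$$n^{d_\gamma}I_\gamma=\prod_{i\in B}c\,\Gamma(b_i)\kappa_i^{-b_i}\ \prod_{j\in J}c\int_0^1u^{b_j-1}e^{-uZ_j/2}du+o_P(1).\tag{6}$$
To justify (6), first take deterministic sequences with $z_i/n\to\kappa_i$ and $z_j$ convergent. Since $(1+x/m)^{-m}$ decreases in $m$ to $e^{-x}$, the last factor of the integrand is eventually at most $\big(1+\sum_{i\in B}\kappa_ix_i/(2m_0)\big)^{-m_0}$, for a fixed $m_0>d_\gamma$. Dominated convergence therefore applies. As the sequences were arbitrary, the convergence is uniform over bounded $z_j$, and tightness of the $Z_j$ gives (6).

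If $\gamma$ adds a column to a block in $B$, then $d_\gamma>d_T$, so $\mathrm{BF}(\gamma:T)=O_P(n^{d_T-d_\gamma})\to0$. Otherwise the factors indexed by $B$ cancel and $Z=\sum_{j\in J}Z_j$, which gives the stated limit. It is nondegenerate because it is strictly increasing in each $Z_j$.

Finally, if $\gamma\not\supseteq T$, then $S_T/S_\gamma\to\sigma^2/(\sigma^2+V_\gamma)<1$ in probability. Using $I_\gamma\le1$ and (6) for $T$, we get $\mathrm{BF}(\gamma:T)\le(S_T/S_\gamma)^m\,O_P(n^{d_T})\to0$. ∎
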